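\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,top=3cm,bottom=3cm,right=2.5cm]{geometry}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\CP}{\mathbf{CP}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\title[An explicit concave filling of $S^3$]{An explicit concave holomorphic $4$-ball\\ with overtwisted boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Non-K\"ahler complex surface, holomorphic flow, overtwisted contact structure, concave filling}
\subjclass[2020]{32V40, 32Q55, 57K33}

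\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kasuya and Zuddas that the closed $4$-ball carries a complex structure of Calabi-Eckmann type whose boundary is strictly pseudoconcave and overtwisted. The complex structure comes from the graph of a quadratic function, which is transverse to a linear vector field in $\C^3$, and the ball is a round one.
\end{abstract}

\maketitle

\section{Introduction}

The first non-K\"ahler complex structures on $\R^4$ were found by Di Scala, Kasuya and Zuddas \cite{DKZ17}. Their surfaces $E$ contain elliptic curves, as do the complex structures on higher-dimensional Euclidean spaces due to Calabi and Eckmann \cite{CE53}. Kasuya and Zuddas \cite{KZ17} then showed that such a curve can be enclosed in a $4$-ball of $E$ with strictly pseudoconcave boundary.

In this note we reprove their theorem with another complex surface, for which every assertion can be checked by a short calculation. The statement uses the following terminology from \cite{DKZ17}.

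\begin{definition}
We call a complex manifold \textsl{of Calabi-Eckmann type} when it is the target of a null-homotopic holomorphic immersion of some closed complex manifold of positive dimension.
\end{definition}

By Stokes' theorem, such a manifold has no K\"ahler metric.

\begin{maintheorem}[Kasuya--Zuddas \cite{KZ17}]
There is a complex structure $J$ on the closed ball $B^4$ such that:
\begin{enumerate}
\item $(B^4,J)$ is of Calabi-Eckmann type;
\item its boundary $S^3$ is strictly pseudoconcave;
\item the complex tangencies of $S^3$ form a negative overtwisted contact structure $\xi$;
\item $\xi$ is homotopic, through plane fields, to the standard positive tight contact structure.
\end{enumerate}
\end{maintheorem}

Here is the whole construction. Consider the real $4$-manifold
\begin{equation}\label{X/eq}
X=\bigl\{(z_1,z_2,z_3)\in\C^3 \;\big|\; z_3=(|z_1|^2-1)+i\,(|z_2|^2-1)\bigr\}
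\end{equation}
and the holomorphic vector field
\begin{equation}\label{Z/eq}
Z(z_1,z_2,z_3)=\bigl(i z_1,\; z_2,\; (1+i)\,z_3\bigr).
\end{equation}
Being a graph, $X$ is a copy of $\R^4$. A $2\times2$ determinant shows that $X$ is transverse to the complex orbits of $Z$, so it inherits a complex structure. The hyperplane $z_3=0$ is a union of orbits, and therefore it meets $X$ in a complex curve, namely the torus $|z_1|=|z_2|=1$. For $B^4$ we take any round ball $|z_1|^2+|z_2|^2\le r$ that contains this torus in its interior. We then compute the contact form of the boundary, and read off from it both the sign of the Levi form and an overtwisted disk.

For comparison, the surface $E$ is obtained by gluing a product of an annulus and a disk to Kodaira's model of a nodal elliptic fiber, and it is recognized as $\R^4$ by Kirby calculus \cite{DKZ17}. In \cite{KZ17} the pseudoconcave sphere is patched together from three hypersurfaces, and it is shown to be overtwisted by means of a plurisubharmonic function and a compatible open book with left-handed monodromy. None of these steps is needed below, and we use no result of those papers. We know of no other earlier proof. The later paper \cite{KZ20} produces concave holomorphic fillings of all closed connected positive contact $3$-manifolds by attaching handles, but it takes the Main Theorem as an input in order to make them of Calabi-Eckmann type.

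The tools that we do use are classical. Transversals to holomorphic flows are a well-known source of compact non-K\"ahler manifolds; see Haefliger \cite{Ha85}, Loeb and Nicolau \cite{LN96}, L\'opez de Medrano and Verjovsky \cite{LV97}, Meersseman \cite{Me00}, and the account by Demailly and Gaussier \cite[Sections 1 and 2]{DG14}. In particular, what happens inside our hyperplane $z_3=0$ is the case $S^1\times S^1$ of the Calabi-Eckmann construction. The calculation with a torus-invariant contact form is the one familiar from Lutz twists \cite[Sections 4.3 and 4.5]{Ge08}. Rotationally symmetric hypersurfaces are also used in \cite{KZ17}, and our argument for assertion (4) is the one given there. The new ingredient is the pair \eqref{X/eq}, \eqref{Z/eq}.

Section \ref{surface/sec} sets up the complex surface $X$ and its elliptic curve. Section \ref{tangencies/sec} determines the complex tangencies of the round spheres, and Section \ref{proof/sec} deduces the Main Theorem.

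\section{The complex surface $X$}\label{surface/sec}

For $j=1,2$ we write $s_j=|z_j|^2$ and $\lambda_j=\Im(\bar z_j\,dz_j)$. Thus $2\bar z_j\,dz_j=ds_j+2i\lambda_j$, and where $z_j\ne0$ we have $\lambda_j=s_j\,d\theta_j$ with $\theta_j=\arg z_j$. We also put
\[
\rho=s_1+s_2,\qquad \delta=s_1-s_2 .
\]
Real tangent vectors of $\C^3$ are regarded as elements of $\C^3$. The projection to $(z_1,z_2)$ identifies $X$ with $\C^2=\R^4$ as a smooth manifold, and $J_0$ denotes the standard complex structure of $\C^2$. By \eqref{X/eq} and \eqref{Z/eq}, at the points of $X$ we have
\begin{equation}\label{dz3/eq}
dz_3|_{TX}=ds_1+i\,ds_2,\qquad dz_3(Z)=(1+i)\,z_3=\delta+i(\rho-2).
\end{equation}

\begin{proposition}\label{J/prop}
At every $x\in X$ we have $\C^3=T_xX\oplus\C Z(x)$. The almost complex structure $J$ on $X$ given by the isomorphisms $T_xX\cong\C^3/\C Z(x)$ is integrable. It equals $J_0$ at the origin of $\R^4$, and so it induces the standard orientation.
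\end{proposition}

\begin{proof}
The space $T_xX$ is the kernel of the real linear map $L=dz_3-ds_1-i\,ds_2\colon\C^3\to\C$. Since $ds_1(Z)=ds_2(iZ)=0$, $ds_2(Z)=2s_2$ and $ds_1(iZ)=-2s_1$, equation \eqref{dz3/eq} gives
\[
L(Z)=\delta+i(\delta-2),\qquad L(iZ)=(\delta+2)+i\delta .
\]
These two numbers are linearly independent over $\R$, because
\[
\det\begin{pmatrix}\delta&\delta+2\\ \delta-2&\delta\end{pmatrix}=4 .
\]
Hence $Z(x)\neq0$ and $\C^3=T_xX\oplus\C Z(x)$.

By the flow-box theorem, near $x$ in $\C^3$ there is a holomorphic submersion $F$ to $\C^2$ with $\ker dF=\C Z$. The restriction $F|_X$ is a local diffeomorphism. It satisfies $dF(Jv)=i\,dF(v)$, since $Jv-iv\in\C Z$ by the definition of $J$. These restrictions therefore provide holomorphic charts for $J$.

Finally, where $z_1=z_2=0$ the tangent space of $X$ is the complex subspace $\C^2\times\{0\}$, so $J=J_0$ there. The claim on the orientation follows because $X$ is connected.
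\end{proof}

The relation $Jv-iv\in\C Z$ also gives the rule by which we compute with $J$. If $\eta$ is a complex linear form on $\C^3$, then
\begin{equation}\label{rule/eq}
\eta(Z(x))=0\quad\Longrightarrow\quad \eta(Jv)=i\,\eta(v)\ \text{ for all } v\in T_xX .
\end{equation}

\begin{proposition}\label{torus/prop}
The torus $\Sigma=\{s_1=s_2=1\}$ is a complex curve in $(X,J)$.
\end{proposition}

\begin{proof}
By \eqref{dz3/eq}, the tangent planes of $\Sigma$ are the kernels of $dz_3|_{TX}$, and $dz_3(Z)=0$ along $\Sigma$. By \eqref{rule/eq}, these kernels are $J$-invariant.
\end{proof}

\begin{remark}
The functions $z_1z_2$ and $z_3$ have no common zero on $X$, and both have weight $1+i$ under the flow of $Z$. Thus $[z_1z_2:z_3]$ is a holomorphic map $X\to\CP^1$ having $\Sigma$ as a fiber. It is the counterpart of the map $E\to\CP^1$ of \cite{DKZ17}, but it plays no role in the proof.
\end{remark}

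\section{The complex tangencies of the round spheres}\label{tangencies/sec}

From now on we fix a number $r>2$. Let $B=\{\rho\le r\}\subset X$, and give the sphere $S=\partial B$ the boundary orientation. Its complex tangencies $\xi=TS\cap J(TS)$ form the kernel of the restriction of $-d\rho\circ J$ to $TS$. Recall that the \textsl{Levi form} of $S$ is the quadratic form $v\mapsto -d(d\rho\circ J)(v,Jv)$ on $\xi$, and that $S$ is a \textsl{strictly pseudoconcave} boundary of $B$ if this form is negative definite.

With $J_0$ in place of $J$ we would obtain the standard positive tight contact structure $\xi_0=\ker\alpha_0$, where $\alpha_0=(\lambda_1+\lambda_2)|_{TS}$. To describe $\xi$, we introduce the positive constants
\[
k=r^2-2r+2,\qquad b=\frac rk,\qquad c=\frac{2(r-1)}{k}.
\]
The assumption $r>2$ enters through the inequality
\begin{equation}\label{cr/eq}
cr-2=\frac{2(r-2)}{k}>0 .
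\end{equation}

\begin{proposition}\label{alpha/prop}
The form $\alpha=-k^{-1}(d\rho\circ J)|_{TS}$, whose kernel is $\xi$, is given by
\[
\alpha=(1-cs_2)\,\lambda_1+(1-cs_1)\,\lambda_2+b\,ds_2 .
\]
\end{proposition}

\begin{proof}
At a given point of $X$, we look for a complex linear form that annihilates $Z$ and has real part $2\,d\rho$ on $TX$. For real numbers $p$ and $q$, let
\[
\eta=2(2-p)\,\bar z_1\,dz_1+2(2-q)\,\bar z_2\,dz_2+(p-iq)\,dz_3 .
\]
The two equations in \eqref{dz3/eq} give, respectively,
\begin{align*}
\eta|_{TX}&=2\,d\rho+i\,\bigl(2(2-p)\lambda_1+2(2-q)\lambda_2+p\,ds_2-q\,ds_1\bigr),\\[2pt]
\eta(Z)&=2i(2-p)s_1+2(2-q)s_2+(p-iq)\bigl(\delta+i(\rho-2)\bigr)\\
&=\bigl(4s_2-2q+(p+q)\delta\bigr)+i\,\bigl(4s_1-2p-(p+q)\delta\bigr).
\end{align*}
Choose $p=2s_1-\rho\delta$ and $q=2s_2+\rho\delta$. Then $p+q=2\rho$, and so $\eta(Z)=0$. Taking real parts in \eqref{rule/eq}, we find
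\[
-d\rho\circ J=\tfrac12\Im\eta|_{TX}=(2-p)\lambda_1+(2-q)\lambda_2+\tfrac12(p\,ds_2-q\,ds_1).
\]
Now restrict to $S$, where $s_1+s_2=r$. Since $ds_1=-ds_2$, the last term becomes $r\,ds_2=kb\,ds_2$. The other two coefficients become
\begin{align*}
2-p&=2-2(r-s_2)+r(r-2s_2)=k(1-cs_2),\\
2-q&=2-2(r-s_1)+r(r-2s_1)=k(1-cs_1).\qedhere
\end{align*}
\end{proof}

\section{The contact structure and the proof of the Main Theorem}\label{proof/sec}

Recall that a contact structure on a $3$-manifold is \textsl{overtwisted} if some embedded closed disk is tangent to the contact planes at all of its boundary points; see \cite[Section 4.5]{Ge08} for this notion and its equivalent forms.

\begin{lemma}\label{key/lem}
The plane field $\xi$ is a negative contact structure on $S$, and it is overtwisted.
\end{lemma}

\begin{proof}
On the dense subset of $S$ where $z_1z_2\ne0$ we use the coordinates $(\theta_1,s,\theta_2)$, with $s_2=s$ and $s_1=r-s$. By Proposition \ref{alpha/prop},
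\[
\alpha=f(s)\,d\theta_1+g(s)\,d\theta_2+b\,ds,\qquad f=s_1-cs_1s_2,\quad g=s_2-cs_1s_2,
\]
and hence $\alpha\wedge d\alpha=(fg'-gf')\,d\theta_1\wedge ds\wedge d\theta_2$. From $f'=-1-c\delta$, $g'=1-c\delta$ and $f-g=\delta$ we get
\[
fg'-gf'=f+g-c\delta^2=r-c\,(s_1^2+s_2^2).
\]
The same calculation with $b$ and $c$ replaced by $0$ gives $\alpha_0\wedge d\alpha_0=r\,d\theta_1\wedge ds\wedge d\theta_2$. By continuity, the identity
\[
\alpha\wedge d\alpha=\Bigl(1-\frac cr\,(s_1^2+s_2^2)\Bigr)\,\alpha_0\wedge d\alpha_0
\]
holds on all of $S$. As $s_1^2+s_2^2\ge r^2/2$, the factor in parentheses is at most $1-cr/2$, which is negative by \eqref{cr/eq}. So $\xi$ is a negative contact structure.

Next, put $s_*=r-1/c$. By \eqref{cr/eq} we have $0<s_*<r$, and
\[
g(s_*)=0,\qquad f(s_*)=2/c-r\ne0 .
\]
Let $\mu=-b/f(s_*)$, and consider the smoothly embedded disk
\[
D=\Bigl\{\bigl(\sqrt{r-|z_2|^2}\;e^{i\mu|z_2|^2},\,z_2\bigr)\;\Big|\;|z_2|^2\le s_*\Bigr\}\subset S .
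\]
On $D$ we have $\theta_1=\mu s$, so away from its center $\alpha|_{TD}=(\mu f+b)\,ds+g\,d\theta_2$. Both coefficients vanish for $s=s_*$. Thus $T_xD=\xi_x$ for every $x\in\partial D$, and $\xi$ is overtwisted.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
We identify $B^4$ with the round ball $B$ by a dilation, and equip it with the complex structure $J$ of Proposition \ref{J/prop}.

(1) Since $\rho=2<r$ on $\Sigma$, the compact complex curve $\Sigma$ of Proposition \ref{torus/prop} lies in the interior of $B$. Its inclusion is null-homotopic because $B$ is contractible.

(2) Let $x\in S$ and $0\ne v\in\xi_x$, and choose $u\in T_xS$ with $\alpha(u)=1$. The vector $n=-Ju$ points out of $B$, since $d\rho(n)=k>0$. The basis $(n,u,v,Jv)=(n,Jn,v,Jv)$ of $T_xX$ is positive, so $(u,v,Jv)$ is a positive basis of $T_xS$. By Lemma \ref{key/lem}, the value of the Levi form on $v$ is
\[
k\,d\alpha(v,Jv)=k\,(\alpha\wedge d\alpha)(u,v,Jv)<0 .
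\]

(3) This is Lemma \ref{key/lem}.

(4) View $J$ as a matrix-valued function on $\R^4$, and set $J_t(z)=J(tz)$ for $t\in[0,1]$. By Proposition \ref{J/prop}, this is a path of almost complex structures from the standard one $J_0$ to $J$. A real hyperplane in a $2$-dimensional complex vector space contains exactly one complex line. Hence $\xi_t=TS\cap J_t(TS)$ is a homotopy of oriented plane fields from $\xi_0$ to $\xi$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{CE53}
E. Calabi, B. Eckmann, \textsl{A class of compact, complex manifolds which are not algebraic}, Ann. of Math. \textbf{58} (1953), 494--500.

\bibitem{DG14}
J.-P. Demailly, H. Gaussier, \textsl{Algebraic embeddings of smooth almost complex structures}, arXiv:1412.2899.

\bibitem{DKZ17}
A. J. Di Scala, N. Kasuya, D. Zuddas, \textsl{Non-K\"ahler complex structures on $\R^4$}, Geom. Topol. \textbf{21} (2017), 2461--2473.

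\bibitem{Ge08}
H. Geiges, \textsl{An introduction to contact topology}, Cambridge University Press, 2008.

\bibitem{Ha85}
A. Haefliger, \textsl{Deformations of transversely holomorphic flows on spheres and deformations of Hopf manifolds}, Compositio Math. \textbf{55} (1985), 241--251.

\bibitem{KZ17}
N. Kasuya, D. Zuddas, \textsl{A concave holomorphic filling of an overtwisted contact $3$-sphere}, arXiv:1711.07429.

\bibitem{KZ20}
N. Kasuya, D. Zuddas, \textsl{On the strongly pseudoconcave boundary of a compact complex surface}, arXiv:2012.03018.

\bibitem{LN96}
J.-J. Loeb, M. Nicolau, \textsl{Holomorphic flows and complex structures on products of odd-dimensional spheres}, Math. Ann. \textbf{306} (1996), 781--817.

\bibitem{LV97}
S. L\'opez de Medrano, A. Verjovsky, \textsl{A new family of complex, compact, non-symplectic manifolds}, Bol. Soc. Brasil. Mat. \textbf{28} (1997), 253--269.

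\bibitem{Me00}
L. Meersseman, \textsl{A new geometric construction of compact complex manifolds in any dimension}, Math. Ann. \textbf{317} (2000), 79--115.

\end{thebibliography}

\end{document}
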